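# The diameter does not bound the spectral gap of a quantum graph: a proof by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy, Kurasov, Malenová and Mugnolo proved that there are pumpkin chains of fixed diameter with arbitrarily large spectral gap. We prove this in a few lines, with explicit graphs and an explicit rate. The proof uses one integration by parts, a telescoping sum and the Cauchy–Schwarz inequality. Two supplementary sections give direct proofs of the other bounds in their paper and determine the largest possible rate of growth.

## 1. Introduction

Let $G$ be a connected metric graph with finitely many edges, all of finite length. Write $V$ and $E$ for the numbers of vertices and edges, $L$ for the total length, and $D$ for the diameter, taken over all points of $G$.

Let $H^1(G)$ be the space of continuous real functions on $G$ that are $H^1$ on every edge, and let $\|\cdot\|$ be the $L^2(G)$ norm. The spectral gap of the Laplacian with natural (continuity and Kirchhoff) vertex conditions is

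$$
\lambda_1(G)=\inf\Big\{\frac{\|f'\|^2}{\|f\|^2}\;:\;0\ne f\in H^1(G),\ \int_G f=0\Big\}. \tag{1}
$$

A *pumpkin chain* has vertices $v_0,\dots,v_n$, with each pair $v_j,v_{j+1}$ joined by one or more parallel edges of a common length, and no other edges.

The main theorem of [KKMM] says that the diameter alone does not control $\lambda_1$. The authors call it the most surprising result of their paper. The absence of a lower bound is easy (Remark 1 below). The substance is their Theorem 5.10: *for every $D>0$ there are pumpkin chains $G_n$ of diameter $D$ with $\lambda_1(G_n)\to\infty$.* We prove it in the following explicit form.

**Theorem 1.** *Let $D>0$ and $n\ge1$. Let $P_n$ be the pumpkin chain in which $v_j$ and $v_{j+1}$ are joined by $2^j$ edges of length $D/n$, for $0\le j<n$. Then $P_n$ has diameter $D$, and*

$$
\lambda_1(P_n)\ge \frac{n^2}{16D^2}.
$$

### Previous proofs

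I know of three.

1. **The original proof** [KKMM, §5.2] first shows that a pumpkin chain has a first eigenfunction depending only on the distance from $v_0$. This gives a weighted Sturm–Liouville problem. Smooth weights are then approximated by rescaled integer step functions, using continuity of the eigenvalue in the weight. Finally, the problem with weight $e^{nx}$ is analysed and a diagonal sequence is taken. The proof is non-constructive, though the authors suggest that exponentially growing chains should give explicit examples.

2. **Borthwick, Corsi and Jones** [BCJ, Lemma 4.1] show that chains of $m\ge2$ pumpkins can have $\lambda_1D^2$ arbitrarily close to $(m+1)^2\pi^2/4$, which they prove is optimal. They splice trigonometric functions with prescribed phase shifts and choose the phases so that the vertex conditions admit integer multiplicities. A Sturm comparison argument then shows that the resulting eigenfunction is the first.

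3. **Mugnolo** [Mu, §3.2] shows that $\lambda_1D^2$ is unbounded even on simple graphs with unit edges, whether bipartite or not, following the use of expanders in [BKKM]. The deduction is short, but it rests on the existence of infinite families of Ramanujan graphs and on von Below's formula relating discrete and metric spectra. The examples have bounded degree and are not pumpkin chains.

### What is new

The contribution is the proof in Section 2. It starts from (1) and quotes no other result about graphs or spectra. It treats all functions in $H^1$ at once, so it needs no eigenfunction, symmetry reduction, differential equation, approximation or expander. It also gives Mugnolo's statement above, with planar graphs (Remark 2).

The exponential growth follows the suggestion in [KKMM]. Integrating a square against a bounded vector field of positive divergence is a classical device, familiar from Hardy's inequality and McKean's estimate in negative curvature [McK]. For infinite metric graphs, Kostenko and Nicolussi [KN, §§3, 6] turn an excess of outgoing over incoming edges into a spectral bound through a Cheeger inequality.

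Our observation is that on the compact graph $P_n$ such a vector field can drain into a single vertex. Subtracting a constant from the function removes the boundary term there.

Sections 3 and 4 are supplements and are not used to prove Theorem 1.

## 2. Proof of Theorem 1

We have $\operatorname{dist}(v_0,v_n)=D$. Any two points lie on a closed walk of length $2D$: go from $v_0$ to $v_n$ through one and return through the other. So the diameter is $D$.

Put $h=D/n$. Let $f\in H^1(P_n)$ have mean zero, and set $g=f-f(v_n)$. Then $g(v_n)=0$, and $\|f\|\le\|g\|$ because $f$ is orthogonal to the constants. On an edge from $v_j$ to $v_{j+1}$, parametrised by $t\in[0,h]$,

$$
\int_0^h\big(g^2+2(h+t)\,gg'\big)\,dt=\Big[(h+t)g^2\Big]_0^h=h\big(2g(v_{j+1})^2-g(v_j)^2\big). \tag{2}
$$

There are $2^j$ such edges, so the sum of (2) over all edges telescopes to

$$
h\big(2^n g(v_n)^2-g(v_0)^2\big)=-h\,g(v_0)^2\le 0 .
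$$

Since $2(h+t)\le4h$, it follows that

$$
\|g\|^2\le 4h\int_{P_n}|gg'|\le 4h\,\|g\|\,\|g'\| .
$$

Hence $\|f\|\le\|g\|\le4h\|f'\|$, and (1) gives $\lambda_1(P_n)\ge 1/(16h^2)=n^2/(16D^2)$. ∎

**Remark 1 (no lower bound).** For completeness, here is the easy direction, by the dumbbell argument of [KKMM, Example 5.1]. Take the chain of three pumpkins with $m$, $1$ and $m$ edges, all of length $D/3$. Let $f$ be $-1$ on the first pumpkin, $1$ on the last, and linear in between. Then $\int f=0$, $\|f'\|^2=12/D$ and $\|f\|^2\ge 2mD/3$. Thus $\lambda_1\le18/(mD^2)\to0$.

**Remark 2 (simple graphs with unit edges).** Take $h=3$ and divide every edge of $P_n$ into three unit edges. This does not change $H^1$. The result is a simple, planar, bipartite graph with diameter $3n$ and $\lambda_1\ge1/144$.

For a non-bipartite example, attach a loop of length $3$ at $v_n$ before subdividing. The boundary term $[(h+t)g^2]_0^h$ vanishes on the loop, so the same proof gives $\lambda_1\ge1/144$. The diameter is at least $3n$.

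## 3. The other bounds of [KKMM]

The remaining theorems of [KKMM] can be proved without their reductions to pumpkin chains and star dumbbells. Let $D_V$ be the largest distance between two vertices.

**Proposition 2.**

- **(a)** $\lambda_1\le \pi^2(2L-D)/D^3$.
- **(b)** *If $V\ge2$, then $\lambda_1\le\pi^2(V+1)^2/D^2$ and $\lambda_1\le\pi^2(V-1)^2/D_V^2$.*
- **(c)** $\lambda_1\ge 4/(LD)$.
- **(d)** *If $E\ge2$, then $\lambda_1\le\pi^2E^2/L^2$. For $E\ge3$, equality holds exactly for equilateral flowers (one vertex) and equilateral pumpkins (two vertices, no loops).*

Part (a) implies [KKMM, Theorem 7.1], since $2L-D\le4L-3D$. Part (b) is their Theorem 6.1, later sharpened in [BCJ].

Part (c) implies their Theorem 7.2, as we check below. Its proof is the standard one for combinatorial graphs [Mo, Theorem 4.2], and the optimal bound is due to Kennedy [Ke].

Part (d) is their Theorem 4.2, and our proof is a condensed form of theirs. Their description of equality fails for $E=2$, as Band and Lévy observed [BL].

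*Proof.* Suppose $f\in H^1(G)$ and $H\subset G$ satisfy $\int_Hf=0$ and $\int_Hf^2>0$. If $c$ is the mean of $f$ over $G$, then

$$
\|f-c\|^2=\int_Hf^2+c^2|H|+\int_{G\setminus H}(f-c)^2 .
$$

Therefore

$$
\lambda_1\le \frac{\|f'\|^2}{\int_H f^2},\qquad\text{with strict inequality if }\int_{G\setminus H}f^2>0. \tag{3}
$$

We also use that a distance function $r=\operatorname{dist}(x_0,\cdot)$ is piecewise linear with slopes $\pm1$ and has no local minimum other than $x_0$.

**(a)** Let $H$ be a shortest path of length $D$, starting at $x_0$, and let $f=\cos(\pi r/D)$. Then $\int_Hf=0$, $\int_Hf^2=D/2$, and $\|f'\|^2\le(\pi/D)^2(D/2+L-D)$. Apply (3).

**(b)** Choose points $x_0,x_1$ at distance $d=D$, or vertices $x_0,x_1$ at distance $d=D_V$. The values of $r$ at the vertices cut $[0,d]$ into at most $N$ intervals, where $N=V+1$ in the first case and $N=V-1$ in the second. One of these intervals, $(a,b)$, has $b-a\ge d/N$.

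The set $\{a<r<b\}$ contains no vertex, so its components are open intervals. On each of them, $r$ either runs monotonically between $a$ and $b$, or rises from $a$ and returns to $a$. Let $H$ be the union of the components of the first kind. A shortest path from $x_0$ to $x_1$ contains one.

Put $f=\cos\big(\pi(r-a)/(b-a)\big)$ on $H$, $f=-1$ on $\{r\ge b\}$, and $f=1$ elsewhere. This function is continuous, and (3) gives $\lambda_1\le\pi^2/(b-a)^2\le\pi^2N^2/d^2$.

**(c)** Let $f$ have mean zero, maximum $M$ and minimum $m$. Cauchy–Schwarz along a shortest path between the two extremal points gives $(M-m)^2\le D\|f'\|^2$. Hence

$$
\|f\|^2\le\Big\|f-\frac{M+m}2\Big\|^2\le\frac{L(M-m)^2}4\le\frac{LD}4\,\|f'\|^2 .
$$

Theorem 7.2 of [KKMM] asserts that $\lambda_1\ge\kappa^2$ when $L\ge2D$, where $\kappa$ is the first positive root of $\cos(2\kappa D)=(L-2D)\kappa\sin(2\kappa D)$. Put $x=2\kappa D$, so that $x\le\pi/2$. If $L\le4D$, then $x^2<4\le16D/L$. If $L>4D$, then $x^2\le x\tan x=2D/(L-2D)\le4D/L$. In both cases $\kappa^2\le4/(LD)$, so (c) implies that theorem.

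**(d)** Let $H$ consist of two longest edges, of lengths $a$ and $b$, and put $k=2\pi/(a+b)\le\pi E/L$. Parametrise these edges by $[-a/2,a/2]$ and $[-b/2,b/2]$. Let $f=\cos kt$ on the first and $f=-\cos kt$ on the second. Elsewhere, let $f$ be the constant $\cos(ka/2)=-\cos(kb/2)$. On $H$ the function runs through one full period of a cosine, so (3) gives $\lambda_1\le k^2$.

Suppose $E\ge3$ and equality holds. Then $a+b=2L/E$, so all edges have length $\ell=L/E$. If $V=1$, the graph is a flower. Otherwise fix a vertex $v$, and let $H$ be the union of the edges joining $v$ to other vertices. Put $f=\cos(\pi t/\ell)$ on these edges, with $t=0$ at $v$, and extend $f$ continuously by the constants $\pm1$. The strict case of (3) forces $H=G$. This holds for every $v$, so $G$ is a pumpkin.

Conversely, take an equilateral flower or pumpkin, and parametrise all edges by $[0,\ell]$ from the same vertex. Given $f$ of mean zero, let $u(t)$ be its average over the edges. The decomposition $f=u+(f-u)$ is orthogonal, and so is the corresponding decomposition of $f'$. On each edge, $u$ has mean zero and $f-u$ vanishes at both ends. The Neumann and Dirichlet Wirtinger inequalities on $[0,\ell]$ give $\|f'\|^2\ge(\pi/\ell)^2\|f\|^2$. ∎

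On a pumpkin chain, $L/D$ is at most the maximal degree. By (a), the growing degrees in Theorem 1 are therefore unavoidable in this class.

## 4. The optimal rate of growth

Put $\rho=L/D$. The chain $P_n$ has $\rho\le2^n$, so it satisfies $D\sqrt{\lambda_1}\ge\frac14\log_2\rho$. Proposition 2(a) and the bound $\lambda_1<24L/D^3$ of [BKKM] would allow growth like $\sqrt\rho$. In fact the logarithm is the true order, and the argument of Section 2 gives the maximal growth up to an additive constant.

**Theorem 3.** *Every graph $G$ satisfies*

$$
D\sqrt{\lambda_1}\le\log\rho+\log(8+2\log\rho)+4 .
$$

*There is a sequence of pumpkin chains with $\rho\to\infty$ and*

$$
D\sqrt{\lambda_1}\ge\log\rho+\log\log\rho-O(1).
$$

Logarithmic diameter bounds are classical; see [AM] for combinatorial graphs and [FT] for related distance estimates on metric graphs. Our upper bound uses an exponential test function as in Brooks [Br]. The point of Theorem 3 is that the two bounds match.

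*Proof of the upper bound.* Rescale so that $\lambda_1=1$. We claim that

$$
D\le4+\log L. \tag{4}
$$

Proposition 2(c) gives $L^2\ge LD\ge4$, so we may assume $R:=D/2>2$. Define

$$
u(r)=\begin{cases}e^{-1},&0\le r\le1,\\ e^{-r},&1\le r\le R-1,\\ e^{1-R}\max(R-r,0),&r\ge R-1.\end{cases}
$$

Choose $x_0,x_1$ at distance $D$ and put $f_i=u(\operatorname{dist}(x_i,\cdot))$. These functions are nonzero on disjoint open balls, and some nontrivial linear combination of them has mean zero. By (1), $\|f_i\|\le\|f_i'\|$ for at least one $i$.

The function $f_i^2-(f_i')^2$ equals $e^{-2}$ on the unit ball about $x_i$, which has measure at least $1$. Almost everywhere else it is at least $-e^{2-D}$. Thus $0\ge e^{-2}-Le^{2-D}$, which is (4).

Now (4) reads $D\le4+\log\rho+\log D$. Since $\log D\le D/2$, we get $D\le8+2\log\rho$. Substituting this into $\log D$ proves the bound.

*Proof of the lower bound.* For $1\le j\le n$, join $v_{j-1}$ to $v_j$ by $j$ edges of length $\ell_j=\arctan\frac1{2j+1}$. Glue two copies of this chain at $v_n$. For $f$ of mean zero, put $g=f-f(v_n)$ as before.

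Replace the multiplier $h+t$ in (2) by $\varphi(t)=\tan(\frac\pi4+t)$. It satisfies $\varphi(0)=1$, $\varphi(\ell_j)=(j+1)/j$ and $\varphi'=1+\varphi^2$. Hence

$$
(\varphi g^2)'=g^2-(g')^2+(g'+\varphi g)^2\ge g^2-(g')^2 .
$$

The integral of the left side over either copy is

$$
\sum_{j=1}^n\big((j+1)g(v_j)^2-j\,g(v_{j-1})^2\big)=-g(v_0)^2\le0 .
$$

So $\|f\|\le\|g\|\le\|f'\|$, and $\lambda_1\ge1$.

Finally, $D=2\sum_j\ell_j=\log n+O(1)$ and $L=2\sum_j j\ell_j\sim n$. Thus $\rho\sim n/\log n$, and $\log\rho+\log\log\rho=\log n+o(1)=D+O(1)$. ∎

## References

[AM] N. Alon and V. D. Milman, *$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators*, J. Combin. Theory Ser. B 38 (1985), 73–88.

[BL] R. Band and G. Lévy, *Quantum graphs which optimize the spectral gap*, Ann. Henri Poincaré 18 (2017), 3269–3323.

[BKKM] G. Berkolaiko, J. B. Kennedy, P. Kurasov and D. Mugnolo, *Impediments to diffusion in quantum graphs: geometry-based upper bounds on the spectral gap*, Proc. Amer. Math. Soc. 151 (2023), 3439–3455.

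[BCJ] D. Borthwick, L. Corsi and K. Jones, *Sharp diameter bound on the spectral gap for quantum graphs*, Proc. Amer. Math. Soc. 149 (2021), 2879–2890; arXiv:1905.03071.

[Br] R. Brooks, *A relation between growth and the spectrum of the Laplacian*, Math. Z. 178 (1981), 501–508.

[FT] J. Friedman and J.-P. Tillich, *Wave equations for graphs and the edge-based Laplacian*, Pacific J. Math. 216 (2004), 229–266.

[Ke] J. B. Kennedy, *A family of diameter-based eigenvalue bounds for quantum graphs*, arXiv:1807.08185.

[KKMM] J. B. Kennedy, P. Kurasov, G. Malenová and D. Mugnolo, *On the spectral gap of a quantum graph*, Ann. Henri Poincaré 17 (2016), 2439–2473; arXiv:1504.01962.

[KN] A. Kostenko and N. Nicolussi, *Spectral estimates for infinite quantum graphs*, Calc. Var. Partial Differential Equations 58 (2019), Art. 15.

[McK] H. P. McKean, *An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature*, J. Differential Geom. 4 (1970), 359–366.

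[Mo] B. Mohar, *Eigenvalues, diameter, and mean distance in graphs*, Graphs Combin. 7 (1991), 53–64.

[Mu] D. Mugnolo, *The role of expanders in the spectral geometry of metric graphs*, arXiv:2607.14312 (2026).
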